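\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\haus}{\mathcal{H}^1}
\newcommand{\mi}{\mathcal{SM}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\epsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\K}{K_{\mathrm{opt}}}

\title[A Brunn--Minkowski inequality for obstacles]{A Brunn--Minkowski inequality for the first Dirichlet eigenvalue with an obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega$ be a bounded, convex, centrally symmetric domain of the plane. We prove that $\lambda_1(\Omega\setminus K)$ is \emph{quasi-concave} under Minkowski combinations of symmetric convex obstacles $K$, and strictly so for obstacles that stay away from $\partial\Omega$. It follows that, for every admissible value of the perimeter, exactly one symmetric continuum maximizes the eigenvalue. This obstacle is smooth, has all the symmetries of $\Omega$, and is characterized by the optimality condition of Henrot and Zucco. We also obtain a reverse Brunn--Minkowski inequality for the first eigenvalue of planar coconvex sets, where no symmetry is assumed.

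The main step is a bound on the second variation. Its test function is obtained by making $\nabla\log u$ monotone along the level lines of one of its components, $u$ being the first eigenfunction.
\end{abstract}

\maketitle

\noindent{\small\textbf{Key words.} First Laplace Eigenvalue, Obstacle, Brunn--Minkowski Inequality, Uniqueness.}

\noindent{\small\textbf{AMS subject classifications.} 35P15, 35R35, 49Q10, 52A40.}

\section{Introduction}

Once a shape optimization problem is known to have a smooth solution, one would like to know which shape this is. The optimality condition gives only a partial answer, since it may have many solutions. A complete answer usually rests on a symmetrization, or on some concavity of the cost functional. In this paper we establish such a concavity for the principal frequency of a membrane $\Om\subset\R^2$ that is fixed along its boundary and on a compact \emph{obstacle} $K$:
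\[
\la_1(\Om\setminus K):=\min_{\substack{u\in H^1_0(\Om\setminus K)\\ u\neq0}}\frac{\int|\nabla u|^2\,dx}{\int u^2\,dx}.
\]

The subject goes back to Payne and Weinberger \cite{paywei} and to Hersch \cite{her}, who compared doubly connected membranes with circular rings. Their inequality has recently been extended to higher dimensions by Anoop, Bobkov, Ghosh and Pochinka \cite{abgp}. The best position of an obstacle of \emph{fixed} shape was studied, among others, by Harrell, Kr\"oger and Kurata \cite{hkk}, El Soufi and Kiwan \cite{esokiw}, and Georgiev and Mukherjee \cite{geomuk}. Henrot and Zucco \cite{henzuc} let the shape vary too, and considered
\begin{equation}\label{hz}
\max\{\la_1(\Om\setminus K):\ K\subseteq\overline\Om,\ K\text{ continuum},\ \mi(K)\le L\},
\end{equation}
where the perimeter $\mi(K):=\lim_{\ep\to0}\ep^{-1}|\{0<\mathrm{dist}(\cdot,K)\le\ep\}|$ is the outer Minkowski content. They proved that maximizers exist, and are convex when $\Om$ is convex. On the curved parts of the free boundary they found the condition
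\begin{equation}\label{optimality}
|\nabla u|^2=\mu\,\kappa,
\end{equation}
where $u$ is the first eigenfunction, $\kappa$ the curvature and $\mu>0$ a constant. They solved \eqref{hz} in the disk, and showed that uniqueness and symmetry may fail in a ring. As far as we know, there is no uniqueness result for the optimal shape in any other convex domain.

The dependence of $\la_1$ on the \emph{outer} boundary is governed by the Brunn--Minkowski inequality of Brascamp and Lieb \cite{bralie}; see \cite{col1} for related functionals and \cite{bucfra} for mixed boundary conditions. For an obstacle in \emph{free space} there is Borell's inequality for the capacity \cite{bor}; see \cite{akm} for its most recent form. The usual proofs of such inequalities add the level sets of two solutions. This does not work here, because $u$ vanishes on both boundaries, and its superlevel sets are rings or unions of crescents.

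From now on $\Om$ is a bounded convex open set of the plane, with no regularity assumed, and is \emph{symmetric}, which always means symmetric about the origin. Our main result (Theorem~\ref{main}) is that
\begin{equation}\label{bm}
\la_1\big(\Om\setminus((1-t)K_0+tK_1)\big)\ge\min\big\{\la_1(\Om\setminus K_0),\,\la_1(\Om\setminus K_1)\big\}
\end{equation}
for all symmetric compact convex sets $K_0,K_1\subseteq\overline\Om$ and all $t\in(0,1)$. The inequality is strict if $K_0\ne K_1$ and neither set touches $\partial\Om$. We apply it to three problems.

\subsection*{Problem 1: maximizing the first eigenvalue with a symmetric obstacle}
For $L\in(0,\mi(\overline\Om))$ consider
\begin{equation}\label{problem}
\max\{\la_1(\Om\setminus K):\ K\subseteq\overline\Om,\ K\text{ symmetric continuum},\ \mi(K)\le L\}.
\end{equation}
We show that \eqref{problem} has exactly one solution, for every $\Om$ and every $L$, and that \eqref{optimality} is both necessary and sufficient (Theorem~\ref{unique}). In particular, the free boundary problem \eqref{optimality} has exactly one smooth symmetric solution of each perimeter.

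\subsection*{Problem 2: minimizing the first eigenvalue with a symmetric obstacle}
The opposite problem is posed among convex sets, as in \cite{henzuc}:
\begin{equation}\label{problemmin}
\min\{\la_1(\Om\setminus K):\ K\subseteq\overline\Om,\ K\text{ symmetric, closed and convex},\ \mi(K)=L\}.
\end{equation}
If $L$ is less than four times the inradius of $\Om$, every solution is a segment (Theorem~\ref{segment}).

\subsection*{Problem 3: adding obstacles in a cone}
A bounded set left in a convex cone after the removal of a convex set is called \emph{coconvex}. Khovanskii and Timorin \cite{khotim} and Schneider \cite{sch} proved that the volume of such sets satisfies the Brunn--Minkowski inequality with the sign reversed. We prove the same for $\la_1^{-1/2}$ in the plane (Corollary~\ref{coconvex}). This statement involves no symmetry.

\smallskip
We have not been able to remove the symmetry from \eqref{bm}. In particular, we do not prove that the solutions of \eqref{hz} are symmetric. What we obtain for nonsymmetric obstacles is local, see Remark~\ref{stable}.

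The proof of \eqref{bm} goes through the second variation along Minkowski sums, a point of view due to Hilbert in the case of the volume (see also \cite{col2}). In Section~\ref{sec.2} we study the nodal lines of the directional derivatives of $u$, a tool used in convex domains by Payne \cite{pay} and by Cabr\'e and Chanillo \cite{cabcha}. We select a direction whose nodal set surrounds the obstacle and is suitably placed with respect to the lowest critical point of $u$. In Section~\ref{sec.3} we build a test function supported inside this nodal curve, and compute its energy exactly. In a circular ring the curve is the cut used by Hersch \cite{her}, and the test function is the linearization of his method of parallels. Section~\ref{sec.4} contains the proof of \eqref{bm}, and Section~\ref{sec.5} is devoted to optimal obstacles.

\section{Some properties of the first eigenfunction of a convex ring}\label{sec.2}

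We write $J$ for the rotation by $\pi/2$, $\nu(\theta)=(\cos\theta,\sin\theta)$ and $\tau=J\nu$. Let $\cK$ be the class of nonempty symmetric compact convex subsets of $\overline\Om$. For $K\in\cK$ we denote by $h_K(\theta)$ the support function. By Steiner's formula $\mi(K)=\int_0^{2\pi}h_K\,d\theta$, so the perimeter is linear under Minkowski combinations.

A convex set is called \emph{regular} if its boundary is a $C^\infty$ curve with curvature $\kappa>0$. Such a curve is parametrized by the angle $\theta$ of its outer normal, and $d\theta=\kappa\,d\haus$. We call $D=\Om\setminus K$ a \emph{regular ring} if $\Om$ and $K\in\cK$ are regular and $K\subset\Om$.

In this section and the next, $D$ is a regular ring, $\la=\la_1(D)$, and $u$ is the positive eigenfunction with $\int u^2=1$. It is even, analytic in $D$ and smooth in $\overline D$. On $\partial D$ we put $g:=|\nabla u|$, which is positive by Hopf's lemma. The form $Q(v):=\int_D(|\nabla v|^2-\la v^2)\,dx$ satisfies
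\begin{equation}\label{positive}
Q(v)\ge0\quad\text{for }v\in H^1_0(D),\quad\text{with equality only if }v\in\R u.
\end{equation}

Let $e$ be a unit vector and $\ell\ge0$. The function $w=u_e-\ell u$ solves $\Delta w+\la w=0$. On each component of $\partial D$ it vanishes only at the two opposite points where $e$ is tangent. At these points $w_e=u_{ee}$, which equals $\kappa g$ on $\partial K$ and $-\kappa g$ on $\partial\Om$. The four points cut $\partial D$ into four arcs. We shall use the following facts.
\begin{itemize}
\item[(a)] The nodal set of $w$ is a finite graph with four ends on $\partial D$, all transversal. At a singular point, $2m\ge4$ branches meet at equal angles, and the sign of $w$ alternates between the sectors.
\item[(b)] Every nodal domain is adjacent to at least one of the four arcs, by \eqref{positive}. Each arc is adjacent to only one nodal domain.
\item[(c)] A Jordan curve $\Gamma\subset D$ that is disjoint from $-\Gamma$ cannot surround the origin, so its interior lies in $D$. If $w\ge0$ on $\Gamma$, then $w\ge0$ inside $\Gamma$, by (b).
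\end{itemize}
We denote by $N_e$ the nodal set of the odd function $u_e$.

\begin{lemma}\label{nodal}
For every $e$, one of the following holds.
\begin{description}
\item[(I)] $N_e$ has no singular points, and consists of two disjoint arcs joining $\partial K$ to $\partial\Om$.
\item[(II)] $N_e$ has exactly two singular points $\pm a$, each with four branches. There are four nodal domains: $D_\pm$ adjacent to $\partial K$ and $O_\pm$ adjacent to $\partial\Om$, where the index is the sign of $u_e$. The set $N_e$ consists of the following three closed edges and their opposites:
\begin{itemize}
\item[-] an edge $\sigma$ from $a$ to $\partial K$, separating $D_+$ from $D_-$;
\item[-] an edge from $a$ to $\partial\Om$, separating $O_+$ from $O_-$;
\item[-] an edge from $a$ to $-a$, separating $D_+$ from $O_-$.
\end{itemize}
\end{description}
\end{lemma}

\begin{proof}
Notice first that no simple arc in $\overline D$ coincides with its opposite, since $x\mapsto-x$ would have a fixed point on it. If there are no singular points, the two arcs starting from $\partial K$ must therefore end on $\partial\Om$. A closed component of $N_e$ could not surround $K$, and is ruled out by (b). This is case (I).

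Suppose that there are singular points, with $2m_i$ branches, and let $n$ be the number of components of $N_e\cup\partial D$. By Euler's formula the number of nodal domains is $1+n+\sum_i(m_i-1)$, and by (b) it is at most four. Singular points come in opposite pairs. Hence $n=1$, there are exactly two singular points $\pm a$, both with $m_i=2$, and there is one nodal domain for each boundary arc.

The four sectors at $a$ belong to four different domains. Indeed, if the two positive sectors were in the same domain, there would be a Jordan curve through $a$ with $u_e>0$ at all its other points. It would be disjoint from its opposite and would enclose a negative sector, contradicting (c). For the negative sectors replace $e$ by $-e$.

Thus each positive domain is separated from each negative one by exactly one branch at $a$, and likewise at $-a$. In particular no edge returns to its starting point. The edge from $a$ that separates $D_+$ from $D_-$ cannot end at $-a$, for it would be its own opposite. So it ends on $\partial K$. In the same way the edge separating $O_+$ from $O_-$ ends on $\partial\Om$. The other two edges from $a$ cannot reach $\partial D$, so they end at $-a$.
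\end{proof}

From now on $b\in D$ is a \emph{lowest critical point}, that is, a minimum point of $u$ on the compact set $\{\nabla u=0\}$.

\begin{lemma}\label{direction}
There is a direction $e$ for which (II) holds and $b\in\sigma\cup(-\sigma)$.
\end{lemma}

\begin{proof}
For $0<t<u(b)$ the gradient flow retracts $\overline D$ onto $\{u\ge t\}$. So these compact sets are connected, and so is their intersection $\{u\ge u(b)\}$. The latter contains $b$ and $-b$, hence $b$ is not a strict local maximum. Since $\Delta u<0$, it follows that $\det D^2u(b)\le0$. If the determinant vanishes, we take $e$ in the kernel of $D^2u(b)$. Then $b$ is a singular point of $N_e$ and we are done.

Assume that $\det D^2u(b)<0$, so that $b$ is a nonsingular point of every $N_e$, and that the conclusion is false. By an \emph{exit} we mean a path in $N_e$ from $b$ to $\partial\Om$ that runs through no arc twice, and turns by a right angle at every singular point it meets. The \emph{rotation} of a path is the integral of its signed curvature plus the signed angles at its corners.

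We first claim that exits exist and that, for a given $e$, they all have the same rotation $I(e)$. In case (I) there is exactly one exit. In case (II), since $b\notin\pm\sigma$, the point $b$ lies on the boundary of a domain $O\in\{O_+,O_-\}$. By Lemma~\ref{nodal}, the exits are the two halves into which $b$ cuts the path $\partial O\cap D$. If both choices of $O$ are possible, they have one exit in common. Now $\partial O$ is a Jordan curve. The half of $\partial\Om$ that it contains contributes $\pi$ to its total rotation $2\pi$. Its two angles on $\partial\Om$ are supplementary by symmetry, and contribute another $\pi$. So the path $\partial O\cap D$ has rotation zero. Its two halves, oriented away from $b$, thus have equal rotations, as claimed.

Next we claim that $I$ is continuous. Let $e_j\to e$. Away from the singular points of $N_e$, the curves $N_{e_j}$ converge smoothly to $N_e$, up to $\partial D$. A singular point is a nondegenerate saddle of $u_e$. Near it, by the Morse lemma with parameters, $N_{e_j}$ is the image of $\{\xi_1\xi_2=\ep_j\}$, with $\ep_j\to0$, under smoothly convergent diffeomorphisms. An exit of $N_{e_j}$ can cross this neighborhood only along a branch of the hyperbola or, if $\ep_j=0$, along two adjacent half-axes. In both cases the limit is a turn by a right angle, and the rotations converge. Hence a subsequence of the exits of $N_{e_j}$ converges to an exit of $N_e$, together with the rotations. This proves the second claim.

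Finally, let $z_e\in\partial\Om$ be the point where $\tau=e$. An exit starts orthogonally to $D^2u(b)e$. It ends at $\pm z_e$, orthogonally to $D^2u(z_e)e$, because $D^2u$ is even. Therefore
\[
I(e)\equiv\arg\big(D^2u(z_e)e\big)-\arg\big(D^2u(b)e\big)\pmod\pi .
\]
Let $e$ go once around the circle. The first argument increases by $2\pi$, since $e\cdot D^2u(z_e)e<0$. The second decreases by $2\pi$, since $\det D^2u(b)<0$. This contradicts the continuity of $I$.
\end{proof}

We fix coordinates in which this direction is $e=(1,0)$, and write $u_i=\partial u/\partial x_i$. Let $x^\pm$ be the points of $\partial K$ with normal $(0,\pm1)$. Changing the signs of $a$ and $b$ if needed, we may assume that $\sigma$ ends at $x^+$ and contains $b$. The path $\gamma:=\partial D_+\cap D$ then goes from $x^-$ to $x^+$ through $-b,-a,a,b$, in this order. We set
\[
p=(s,r):=\nabla\log u,\qquad P:=|\nabla u|^2+\la u^2 .
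\]
Here $P$ is Payne's classical auxiliary function (see \cite{spe}). We take as coordinates $s$ and its stream function (for this device, see \cite{alemag}).

\begin{lemma}\label{coordinates}
There is an odd function $y\in C^\infty(\overline D)$ with $\nabla y=-J(u^2\nabla s)$. Let $Y:=y(x^+)$. Then $(s,y)$ is a homeomorphism of $D_+\cup\gamma$ onto $[0,\infty)\times(-Y,Y)$, and a diffeomorphism on $D_+$. In these coordinates
\begin{equation}\label{energy}
u^2\,\nabla f_1\cdot\nabla f_2\,dx=\big(\partial_sf_1\,\partial_sf_2+u^4\,\partial_yf_1\,\partial_yf_2\big)\,ds\,dy ,
\end{equation}
and
\begin{equation}\label{dP}
\partial_yP(0,y)=2r(0,y).
\end{equation}
Moreover, there is $R>0$ such that $\partial_yr>0$ wherever $|p|\ge R$.
\end{lemma}

\begin{proof}
The field $u^2\nabla s=u\nabla u_1-u_1\nabla u$ is smooth in $\overline D$ and divergence free. It is even, so its flux through $\partial K$ vanishes. Hence $y$ exists and can be chosen odd. On $\partial K$ we have $\partial_\tau y=g^2\cos\theta$, so $Y>0$.

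Let $\ell>0$. The set $D_+\cap\{s>\ell\}$ is a union of nodal domains of $u_1-\ell u$, so it is connected by (b). If $D_+\cap\{s=\ell\}$ had a singular point, we could join two positive sectors there and obtain a Jordan curve in $D_+$ contradicting (c). By (b) and (c), this level set has no closed component either. It is therefore a single arc from $x^-$ to $x^+$, on which $\nabla s\neq0$. Along it $y$ increases strictly from $-Y$ to $Y$. The same holds along $\gamma$, where $\nabla s$ points into $D_+$ except at $\pm a$. So $(s,y)$ is a continuous bijection. It is proper, since $s\to\infty$ or $|y|\to Y$ on approaching any point of $\partial K$. Hence it is a homeomorphism.

The vectors $\nabla s$ and $\nabla y$ are orthogonal, $|\nabla y|=u^2|\nabla s|$, and the Jacobian is $-u^2|\nabla s|^2$. This gives \eqref{energy}. The equation for $u$ gives
\[
\nabla P=2J(u_1\nabla u_2-u_2\nabla u_1)=2u^2J(s\nabla r-r\nabla s),
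\]
which equals $2r\nabla y$ where $s=0$. This is \eqref{dP}. Finally,
\[
\partial_yr=-\frac{\det D^2\log u}{u^2|\nabla s|^2},\qquad u^3\det D^2\log u=u\det D^2u-D^2u(J\nabla u,J\nabla u).
\]
The last expression equals $-\kappa g^3$ on $\partial K$. Since $\overline{D_+}$ does not meet $\partial\Om$, the points of $D_+\cup\gamma$ where $|p|$ is large are close to $\partial K$, and the last assertion follows.
\end{proof}

\section{The second variation along Minkowski sums}\label{sec.3}

Let $\vp(\theta)$ be a smooth $2\pi$-periodic function, on which we impose \emph{no symmetry}. For small $|t|$, the function $h_K+t\vp$ is the support function of a regular set $K_t$. We put $\la(t):=\la_1(\Om\setminus K_t)$. The eigenvalue is simple, so $\la(t)$ and the normalized eigenfunction $u_t$ depend smoothly on $t$, up to the boundary (see \cite[Chapter~5]{henpie}). Hadamard's formula reads
\begin{equation}\label{hadamard}
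\la'(0)=\int_{\partial K}g^2\vp\,d\haus .
\end{equation}

\begin{lemma}\label{second}
Assume that $\la'(0)=0$. Let $w\in H^1(D)$ satisfy $w=g\vp$ on $\partial K$ and $w=0$ on $\partial\Om$. Then
\[
\la''(0)\le2Q(w)-\int_0^{2\pi}g^2(\vp^2+\vp'^2)\,d\theta,
\]
where $g$ is evaluated on $\partial K$. The inequality is strict unless $w$ is analytic in $D$.
\end{lemma}

\begin{proof}
The point of $\partial K_t$ with normal $\nu(\theta)$ moves with constant velocity $V=\vp\nu+\vp'\tau$. Let dots denote derivatives at $t=0$, and put $v=-\dot u$. Then $v$ and $\ddot u$ vanish on $\partial\Om$, and
\begin{align*}
(\Delta+\la)v&=0,&(\Delta+\la)\ddot u&=-\la''(0)u&&\text{in }D,\\
v&=g\vp,&\ddot u&=2\nabla v\cdot V-D^2u(V,V)&&\text{on }\partial K.
\end{align*}
On $\partial K$ we have
\begin{equation}\label{hessian}
D^2u(\tau,\tau)=\kappa g,\qquad D^2u(\nu,\nu)=-\kappa g,\qquad D^2u(\nu,\tau)=\kappa g',
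\end{equation}
and $\partial_\tau v=\kappa(g\vp)'$. Hence $\ddot u=2\vp\,\partial_\nu v+\kappa g(\vp^2+\vp'^2)$ on $\partial K$. Green's formula gives
\[
\la''(0)=-\int_{\partial K}g\,\ddot u\,d\haus=2Q(v)-\int_0^{2\pi}g^2(\vp^2+\vp'^2)\,d\theta .
\]
Since $w-v\in H^1_0(D)$, we have $Q(w)=Q(v)+Q(w-v)$, and we conclude by \eqref{positive}.
\end{proof}

Near $\partial K$ a natural choice is $w=|\nabla u|\,\vp(\arg\nabla u)$, but this function does not vanish on $\partial\Om$. We shall replace $\nabla u=up$ by a field $uq$ that vanishes in $O_\pm$. The field $q$ is obtained from $p$ by a kind of orthogonal projection: on each level line of $s$, we replace $r$ by its isotonic regression (see \cite[Chapter~1]{bbbb}). Put $\beta:=y(b)>0$.

\begin{lemma}\label{field}
There is an odd continuous field $q\in H^1_{\mathrm{loc}}(D;\R^2)$ with the following properties.
\begin{description}
\item[(i)] $q=p$ near $\partial K$, $q=0$ in $O_+\cup O_-$, and $q$ has the form $(s,\tilde r)$ in $D_+\cup D_-$.
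\item[(ii)] Along $\gamma$, the function $\tilde r(0,\cdot)$ is nondecreasing, vanishes on $[-\beta,\beta]$, and
\[
2\int_{-Y}^{-\beta}\tilde r(0,y)\,dy=P(b)-P(x^-).
\]
\item[(iii)] For every Lipschitz function $G:\R^2\to\R$,
\[
\int_{D_\pm}u^2\,\nabla\big(G(q)\big)\cdot\nabla(\tilde r-r)\,dx=0 .
\]
\end{description}
\end{lemma}

\begin{proof}
We work in the coordinates of Lemma~\ref{coordinates}. For $s\ge0$ let $A(s,y):=\int_0^yr(s,\eta)\,d\eta$, and let $\tilde A(s,\cdot)$ be the convex envelope of $A(s,\cdot)$. Set
\[
\tilde r:=\partial_y\tilde A,\qquad f:=\tilde r-r,\qquad E:=A-\tilde A\ge0 .
\]

\emph{Step 1: regularity.} For fixed $s$ we have $r\to\pm\infty$ as $y\to\pm Y$, because the corresponding point tends to $x^\pm$. Moreover $\partial_yr>0$ when $s\ge R$ or $|r|\ge R$. Therefore, outside the compact set $Z:=\{s\le R,\ |r|\le R\}$, the tangent lines of $A(s,\cdot)$ lie below its whole graph, and $E=f=0$.

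We may thus compute the envelopes on any interval $[-Y',Y']$ with $Y'<Y$ and $Z\subset\{|y|<Y'\}$. They are of class $C^1$ in $y$, and $f=0$ where $E=0$. On each component of $\{y:E(s,y)>0\}$, which we call a \emph{plateau}, $\tilde r(s,\cdot)$ is constant. The classical formula
\[
\tilde r(s,y)=\sup_{y_0<y}\ \inf_{y_1>y}\ \frac1{y_1-y_0}\int_{y_0}^{y_1}r(s,\eta)\,d\eta
\]
shows that $\|\tilde r(s,\cdot)-\tilde r(s',\cdot)\|_\infty\le\|r(s,\cdot)-r(s',\cdot)\|_\infty$ on $[-Y',Y']$. Hence $\tilde r$ is continuous for $s\ge0$ and locally Lipschitz for $s>0$.

\emph{Step 2: orthogonality.} On $\{E=0\}$ we have $\nabla f=0$ almost everywhere. On the open set $\{E>0\}$, the function $G(s,\tilde r)$ is locally a function of $s$ alone. So $\partial_y[G(s,\tilde r)]\,\partial_yf=0$ almost everywhere, and $\partial_s[G(s,\tilde r)]$ is constant on each plateau for almost every $s$.

For almost every $s>0$, the function $f$ is differentiable at $(s,y)$ for almost every $y$. Fix such an $s$. Since $E=-\int_{-Y'}^yf$, dominated convergence shows that $\partial_sE(s,y)=-\int_{-Y'}^y\partial_sf$ exists for \emph{every} $y$. It vanishes at the endpoints of each plateau, because $E$ has a minimum there. Thus $\partial_sf$ has integral zero over each plateau, and
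\begin{equation}\label{slice}
\int_{-Y}^Y\partial_s[G(s,\tilde r)]\,\partial_sf\,dy=0\qquad\text{for almost every }s>0.
\end{equation}
Taking $G(s,\tilde r)=\tilde r$, we get $\int(\partial_sf)^2dy\le\int_{\{E>0\}}(\partial_sr)^2dy$. Also $|\partial_yf|\le|\partial_yr|$. By \eqref{energy},
\[
\int_{D_+}u^2|\nabla f|^2\,dx\le\int_Zu^2|\nabla r|^2\,dx<\infty .
\]
So $f\in H^1(D_+)$, and (iii) on $D_+$ follows from \eqref{energy} and \eqref{slice}.

\emph{Step 3: gluing.} By \eqref{dP}, $2A(0,\cdot)$ and $P(0,\cdot)$ differ by a constant. This function decreases near $-Y$ and increases near $Y$, so it attains its minimum at a point where $r=s=0$. That point is critical for $u$, and there $P=\la u^2\ge\la u(b)^2=P(\pm b)$. Hence $A(0,\cdot)$ attains its minimum at both $-\beta$ and $\beta$. This proves (ii).

It also shows that on $[\beta,Y)$ and on $(-Y,-\beta]$ the function $\tilde A(0,\cdot)$ is the convex envelope of the restriction of $A(0,\cdot)$ to that interval. The two intervals describe opposite subarcs of $\sigma$ and $-\sigma$. Since $P$ is even and $y$ is odd, we obtain $\tilde r(0,-y)=-\tilde r(0,y)$.

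Define $q:=(s,\tilde r)$ on $D_+\cup\gamma$, $q(x):=-q(-x)$ on the opposite set, and $q:=0$ elsewhere. The first two definitions agree on $\pm\sigma$. By (ii), they give $q=0$ on the two edges from $a$ to $-a$. So $q$ is continuous, belongs to $H^1_{\mathrm{loc}}(D)$, and satisfies (i). Property (iii) on $D_-$ follows by symmetry.
\end{proof}

We shall also need a form of Wirtinger's inequality. Set
\[
\cW(\vp):=\int_0^{2\pi}(\vp'^2-\vp^2)\,d\theta,\qquad\vp_{\mathrm e}(\theta):=\tfrac12\big(\vp(\theta)+\vp(\theta+\pi)\big).
\]

\begin{lemma}\label{wirtinger}
Let $\vp$ be Lipschitz and $2\pi$-periodic. If $\vp_{\mathrm e}$ vanishes somewhere, then $\cW(\vp)\ge0$. If $\vp_{\mathrm e}$ changes sign, then $\cW(\vp)>0$.
\end{lemma}

\begin{proof}
We have $\cW(\vp)=\cW(\vp_{\mathrm e})+\cW(\vp-\vp_{\mathrm e})$. The second term is nonnegative, since $\vp-\vp_{\mathrm e}$ has mean zero. If $\vp_{\mathrm e}(\theta_0)=0$, then $\vp_{\mathrm e}$ vanishes at both ends of the period $[\theta_0,\theta_0+\pi]$. So $\cW(\vp_{\mathrm e})\ge0$, with equality only for multiples of $|\sin(\theta-\theta_0)|$.
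\end{proof}

\begin{theorem}\label{local}
Let $D$ be a regular ring and $b$ a lowest critical point of $u$. If $\vp\not\equiv0$ and $\la'(0)=0$, then
\[
\la''(0)<-\la\,u(b)^2\,\cW(\vp)\le0 .
\]
\end{theorem}

\begin{proof}
By symmetry, the integral in \eqref{hadamard} is unchanged if $\vp$ is replaced by $\vp_{\mathrm e}$. So $\vp_{\mathrm e}$ vanishes somewhere, and $\cW(\vp)\ge0$.

Let $m:=uq$, with $q$ given by Lemma~\ref{field}. In $D_\pm$ we write $m=\varrho\,\nu(\vartheta)$ with $\varrho>0$, choosing $\vartheta\in(-\frac\pi2,\frac\pi2)$ in $D_+$ and $\vartheta\in(\frac\pi2,\frac{3\pi}2)$ in $D_-$. Define
\[
w:=\varrho\,\vp(\vartheta),\qquad X:=\vp(\vartheta)^2m+k(\vartheta)Jm,\qquad k(\vartheta):=\int_{-\pi/2}^\vartheta(\vp'^2-\vp^2)\,d\theta,
\]
and let $w=0$, $X=0$ in $O_\pm$. The function $w$ is a Lipschitz function of $m$, so it is admissible in Lemma~\ref{second}. It is not analytic, since it vanishes in $O_\pm$ and $\vp\not\equiv0$. As $P(b)=\la u(b)^2$, it is enough to prove that
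\begin{equation}\label{identity}
2Q(w)=\int_0^{2\pi}g^2(\vp^2+\vp'^2)\,d\theta-P(b)\,\cW(\vp).
\end{equation}

In each of the domains $D_\pm$, the field $X/u$ is a Lipschitz function of $q$. By Lemma~\ref{field}(ii), $X$ is continuous across all edges except $-\sigma$. There its traces $X^\pm$ from $D_\pm$ satisfy
\begin{equation}\label{jump}
X^--X^+=\cW(\vp)\,Jm=\cW(\vp)\,(-u\tilde r,0).
\end{equation}
In $D_\pm$ we have $X\cdot m=w^2$ and
\[
\nabla X:\nabla m=\vp^2\big(|\nabla\varrho|^2+\varrho^2|\nabla\vartheta|^2\big)+2\vp\vp'\varrho\,\nabla\varrho\cdot\nabla\vartheta+k'\varrho^2|\nabla\vartheta|^2=|\nabla w|^2 .
\]
Hence
\begin{equation}\label{bilinear}
Q(w)=\int_{D_+\cup D_-}\big(\nabla X:\nabla m-\la X\cdot m\big)\,dx .
\end{equation}

We claim that $m$ can be replaced by $\nabla u$ in \eqref{bilinear}, with $X$ unchanged. Indeed $m-\nabla u=(0,uf)$ in $D_\pm$, where $f=\tilde r-r$. Writing $X_2=uG$, we have
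\[
\nabla(uG)\cdot\nabla(uf)-\la u^2Gf=u^2\,\nabla G\cdot\nabla f+\operatorname{div}(Gf\,u\nabla u).
\]
The first term has integral zero by Lemma~\ref{field}(iii). So does the second: the function $Gf$ vanishes near $\partial K$ and on the edges from $a$ to $-a$, and it is continuous across $\pm\sigma$ by \eqref{jump}. This proves the claim.

Since $\nabla u$ solves $(\Delta+\la)\nabla u=0$, Green's formula in $D_\pm$ now reduces $Q(w)$ to an integral over $\partial K$ and an integral over $-\sigma$. By \eqref{hessian}, the first is
\begin{align*}
-\int_{\partial K}X\cdot D^2u\,\nu\,d\haus&=\int_{-\pi/2}^{3\pi/2}\big(\vp^2g^2-k\,gg'\big)\,d\theta\\
&=\frac12\int_0^{2\pi}g^2(\vp^2+\vp'^2)\,d\theta-\frac12\,\cW(\vp)P(x^-).
\end{align*}
On $-\sigma$, the derivative of $u_1$ along the outer normal of $D_-$ is $u|\nabla s|$, and $u^2|\nabla s|\,d\haus=dy$. By \eqref{jump} and Lemma~\ref{field}(ii), the second integral is
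\[
-\cW(\vp)\int_{-Y}^{-\beta}\tilde r(0,y)\,dy=\frac12\,\cW(\vp)\big(P(x^-)-P(b)\big).
\]
Their sum gives \eqref{identity}.
\end{proof}

\section{The Brunn--Minkowski inequality for obstacles}\label{sec.4}

We return to a general symmetric convex $\Om$ and write $\La(K):=\la_1(\Om\setminus K)$, with $\la_1(\emptyset)=+\infty$. To pass from regular rings to general ones we use two known results, from \cite{sve} and \cite[Chapter~11]{cafsal}.

\begin{theorem}[\v Sver\'ak]\label{sverak}
Let $U_j$ and $U$ be open subsets of a fixed disk. Assume that the complements of the $U_j$ have a bounded number of components and converge to the complement of $U$ in the Hausdorff sense. Then the solutions in $H^1_0(U_j)$ of $-\Delta\psi=1$ converge in $H^1$ to the solution in $H^1_0(U)$, and $\la_1(U_j)\to\la_1(U)$.
\end{theorem}

\begin{theorem}[Caffarelli]\label{caffarelli}
Let $v$ be a positive harmonic function in the part of the unit ball of $\R^n$ above a Lipschitz graph through the origin, and let $v$ vanish continuously on the graph. Then $\partial_nv>0$ in the part of the ball $B(0,\delta)$ above the graph, where $\delta>0$ depends only on $n$ and on the Lipschitz constant.
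\end{theorem}

Notice also that $\La$ is strictly increasing on the sets of $\cK$ contained in $\Om$. Indeed, if $K\subsetneq K'$ are two such sets, then $\Om\setminus K$ is connected and $K'\setminus K$ contains a segment, which has positive capacity.

\begin{theorem}\label{main}
Let $K_0,K_1\in\cK$, $t\in(0,1)$ and $K_t:=(1-t)K_0+tK_1$. Then
\[
\La(K_t)\ge\min\{\La(K_0),\La(K_1)\}.
\]
If $K_0\ne K_1$ and both are contained in $\Om$, the inequality is strict.
\end{theorem}

\begin{proof}
If $\Om\setminus K_0$ and $\Om\setminus K_1$ are regular rings, so is every $\Om\setminus K_t$. By Theorem~\ref{local}, the smooth function $t\mapsto\La(K_t)$ then has no interior minimum unless $K_0=K_1$, and the inequality follows. In general we approximate $\Om,K_0,K_1$ by regular symmetric sets $\Om_j,K_{0,j},K_{1,j}$ with $K_{i,j}\subset\Om_j$, and apply Theorem~\ref{sverak}.

Now let $K_0\ne K_1$ be contained in $\Om$, and suppose that equality holds at some $t$. By the inequality just proved, $\La$ cannot take larger values on both sides of $t$. So it is constant on an interval. Renaming the endpoints, we may assume that $\La(K_t)=\la$ for all $t\in[0,1]$. By strict monotonicity, neither of $K_0,K_1$ contains the other. Hence $\vp:=h_{K_1}-h_{K_0}$ changes sign, and $\cW(\vp)>0$ by Lemma~\ref{wirtinger}. Moreover $K_t$ has interior points for $0<t<1$. Shrinking the interval again, we may assume that $K_0$ and $K_1$ have interior points.

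Take approximations as above. Let $h_{t,j}$ be the support function of $(1-t)K_{0,j}+tK_{1,j}$, and put $H_j:=h_{1/2,j}$. For $t\in[\frac14,\frac34]$ and small $|\alpha|$, the function $h_{t,j}+\alpha H_j$ is a positive combination of $h_{0,j}$ and $h_{1,j}$. For large $j$ it is thus the support function of a regular obstacle in $\Om_j$. By strict monotonicity and Theorem~\ref{sverak}, there is a unique $\alpha=\alpha_j(t)$ for which the corresponding ring has eigenvalue $\la$, and $\alpha_j\to0$ uniformly. By \eqref{hadamard} and the implicit function theorem, $\alpha_j$ is smooth.

We differentiate this constant eigenvalue twice in $t$. The first variation in the direction $\vp_j:=h_{1,j}-h_{0,j}+\alpha_j'H_j$ vanishes, and Theorem~\ref{local} gives
\begin{equation}\label{alpha}
\alpha_j''\int g^2H_j\,d\haus\ge\la\,u(b)^2\,\cW(\vp_j)\ge0 .
\end{equation}
Here $u,g,b$ refer to the ring with parameters $(t,j)$, and the integral is over its inner boundary. In particular $\alpha_j$ is convex. So $\alpha_j'\to0$ and $\vp_j\to\vp$, uniformly for $t\in[\frac13,\frac23]$. By lower semicontinuity, $\cW(\vp_j)\ge\frac12\cW(\vp)$ for these $t$ and large $j$.

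The rings are uniformly Lipschitz, and their two boundaries stay a fixed distance apart. Rellich's identity, with a fixed field equal to $x$ near the obstacles and to zero near $\partial\Om_j$, bounds the integral in \eqref{alpha} from above. Theorem~\ref{caffarelli}, applied to the harmonic function $u(x)e^{\sqrt\la\,x_3}$, shows that $b$ stays a fixed distance away from the boundary. The functions $u$ are uniformly bounded and $\int u^2=1$, so Harnack's inequality bounds $u(b)$ from below. Therefore $\alpha_j''\ge c>0$ on $[\frac13,\frac23]$, which contradicts $\alpha_j\to0$.
\end{proof}

The next statement is the analogue of Minkowski's first inequality.

\begin{corollary}\label{first}
Let $K\in\cK$ be regular and contained in $\Om$, and let $u$ be the first eigenfunction of $\Om\setminus K$. If $K'\in\cK$ is different from $K$ and
\[
\int_{\partial K}(h_{K'}-h_K)\,|\nabla u|^2\,d\haus\le0,
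\]
then $\La(K')<\La(K)$.
\end{corollary}

\begin{proof}
Suppose that $\La(K')\ge\La(K)$. Replace $K'$ twice by its midpoint with $K$. The first step puts it inside $\Om$, and by Theorem~\ref{main} the second gives $\La(K')>\La(K)$. Shrinking $K'$ slightly and approximating, we may also assume that it is regular and that the integral is negative. Formula \eqref{hadamard} needs no regularity of $\partial\Om$. It gives $\La((1-t)K+tK')<\La(K)$ for small $t>0$, contradicting Theorem~\ref{main}.
\end{proof}

By placing two copies of a set in opposite corners of a parallelogram, we obtain a result without symmetry.

\begin{corollary}\label{coconvex}
Let $C\subset\R^2$ be an open convex cone with vertex at the origin and opening less than $\pi$. Let $K_0,K_1\subset\overline C$ be closed convex sets such that $C\setminus K_0$ and $C\setminus K_1$ are bounded and nonempty. Then
\[
\la_1\big(C\setminus(K_0+K_1)\big)^{-1/2}\le\la_1(C\setminus K_0)^{-1/2}+\la_1(C\setminus K_1)^{-1/2}.
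\]
\end{corollary}

\begin{proof}
Put $A_t:=C\setminus((1-t)K_0+tK_1)$, and notice that $A_t\subseteq A_0\cup A_1$. Since $\la_1^{-1/2}$ is homogeneous of degree one, it suffices to prove that $\la_1(A_t)\ge1$ when $\la_1(A_0)=\la_1(A_1)=1$.

Choose $z$ so far along the axis of $C$ that each $A_i$ is contained in $2z-C$ and is disjoint from $2z-A_i$. The sets $\Om:=C\cap(2z-C)$ and $K_i':=K_i\cap(2z-K_i)$ are convex and symmetric about $z$, and $\Om\setminus K_i'$ consists of two disjoint copies of $A_i$. Since $A_t\subseteq\Om\setminus((1-t)K_0'+tK_1')$, Theorem~\ref{main} gives $\la_1(A_t)\ge1$.
\end{proof}

\section{Optimal obstacles: uniqueness, regularity and geometry}\label{sec.5}

To use the strict inequality in Theorem~\ref{main}, we must keep the solutions of \eqref{problem} away from $\partial\Om$. We do so by cutting the obstacle near a contact point and spending the saved perimeter elsewhere.

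We recall a standard bound. A nonnegative normalized first eigenfunction $u$ of an open subset of $\Om$, extended by zero, is bounded and satisfies $-\Delta u\le C$ in the plane. Comparison with a parabola in a supporting strip then gives
\begin{equation}\label{linear}
u\le C\,\mathrm{dist}(\cdot,\partial\Om).
\end{equation}
The constants depend only on upper bounds for the eigenvalue and for the diameter of $\Om$.

\begin{lemma}\label{gain}
Let $\la_1(\Om)<\La_-<\La_+<\infty$. There is $c>0$ such that, for all $K\in\cK$ with $\La(K)>\La_-$ and all $\delta\in(0,1)$,
\[
\La\big((1-\delta)K+\delta\overline\Om\big)\ge\min\{\La(K)+c\delta,\ \La_+\}.
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{sverak} we may work with regular rings, since the constants below are uniform under approximation of $\Om$. By \eqref{hadamard} it is enough to show that
\begin{equation}\label{rate}
\int_{\partial K}(h_{\overline\Om}-h_K)\,g^2\,d\haus\ge c\qquad\text{whenever }\La_-\le\La(K)\le\La_+ .
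\end{equation}
Let $u_0$ be the positive normalized first eigenfunction of $\Om$. Green's formula gives
\[
\big(\La(K)-\la_1(\Om)\big)\int uu_0\,dx=\int_{\partial K}g\,u_0\,d\haus .
\]
By \eqref{linear}, half of $\int u^2$ is carried by a fixed compact subset of $\Om$, on which $u_0$ is bounded below. Since $u$ is bounded, the left-hand side is bounded below. By \eqref{linear} again, $u_0\le C(h_{\overline\Om}-h_K)$ on $\partial K$. The Cauchy--Schwarz inequality now gives \eqref{rate}.
\end{proof}

\begin{lemma}\label{cut}
Let $K\in\cK$ meet $\partial\Om$, with $K\neq\overline\Om$. There are sets $K_\ep\in\cK$ and a constant $c>0$ such that, as $\ep\to0$,
\[
\mi(K_\ep)\le\mi(K)-c\ep^2,\qquad\La(K_\ep)\ge\La(K)-o(\ep^2).
\]
\end{lemma}

\begin{proof}
After a rotation and a dilation, $\Om\subset\{|x_2|<1\}$ and $K\cap\{x_2=1\}$ is a segment $[z_1,z_2]$, possibly a point. Let $K_\ep:=K\cap\{|x_2|\le1-\ep\}$. Its upper side is a segment $[z_1^\ep,z_2^\ep]$ of some length $\ell$, and $z_i^\ep\to z_i$. This side replaces an arc of length at least $(\ell^2+4\ep^2)^{1/2}$, which proves the first inequality.

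Let $u_\ep\ge0$ be a normalized first eigenfunction of $\Om\setminus K_\ep$, and let $M:=2+\operatorname{diam}\Om$. We claim that
\begin{equation}\label{small}
u_\ep=o(\ep)\quad\text{uniformly in the four disks }B(\pm z_i^\ep,2M\ep).
\end{equation}
It suffices to treat $z_i^\ep$. For $\ep\ge0$, let $\psi_\ep$ solve $-\Delta\psi_\ep=1$, with zero boundary values, in the rectangle $(-M,M)\times(-1,1)$ slit along $[0,(1-\ep)z_i]$. The slit lies in $K_\ep$, so $u_\ep\le C\psi_\ep$. The mean value inequality and a barrier in a half-disk give, for small $\rho$,
\[
\psi_\ep\le C\big(\rho^{-2}\|\psi_\ep\|_{L^2(B(z_i,3\rho))}+\rho\big)(1-x_2)\quad\text{in }B(z_i,\rho)\cap\{x_2<1\}.
\]
By Theorem~\ref{sverak}, $\psi_\ep\to\psi_0$ in $L^2$. Near $z_i$ the domain of $\psi_0$ consists of two sectors of opening less than $\pi$, so $\psi_0(x)=o(|x-z_i|)$. Letting first $\ep\to0$ and then $\rho\to0$, we obtain \eqref{small}.

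Let $\chi$ be a cutoff function equal to $0$ in the disks $B(\pm z_i^\ep,M\ep)$ and to $1$ outside the disks of double radius, with $|\nabla\chi|\le C/\ep$. By \eqref{small},
\begin{equation}\label{loss}
\int\big(|\nabla(\chi u_\ep)|^2-\La(K_\ep)\chi^2u_\ep^2\big)\,dx=\int|\nabla\chi|^2u_\ep^2\,dx=o(\ep^2).
\end{equation}
Let $T$ be the rectangle of height $\ep$ above $[z_1^\ep,z_2^\ep]$. A point $x\in K$ with $x_2>1-\ep$ is at distance less than $M\ep$ from the point $(1-\ep)x/x_2$ of this segment. So $x\in T$ or $\chi=0$ near $x$. Moreover $\chi u_\ep$ vanishes on $\pm\partial T$. Setting it equal to zero in $\pm T$, we get a function in $H^1_0(\Om\setminus K)$ whose $L^2$ norm tends to $1$. This does not increase the left-hand side of \eqref{loss}, because $\la_1(T)\ge\pi^2/\ep^2$. The second inequality follows.
\end{proof}

\begin{theorem}\label{unique}
Let $L\in(0,\mi(\overline\Om))$. Then problem \eqref{problem} has a unique solution $\K$, and the following properties hold.
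\begin{description}
\item[(i)] $\K$ is a regular convex set contained in $\Om$, and $\mi(\K)=L$.
\item[(ii)] $\K$ is invariant under every isometry of $\Om$.
\item[(iii)] $\K$ is the only regular symmetric convex set in $\Om$, of perimeter $L$, on whose boundary \eqref{optimality} holds for some constant $\mu$.
\end{description}
\end{theorem}

\begin{proof}
\emph{Step 1: convex maximizers.} Passing to the convex hull does not increase the outer Minkowski content of a continuum \cite[Section~2]{henzuc}. So the supremum in \eqref{problem} can be taken over $\cK$, where it is attained by Blaschke's selection theorem and Theorem~\ref{sverak}. Let $K\in\cK$ be a maximizer. Then $\la_1(\Om)<\La(K)<\infty$, and $\mi(K)=L$ by Lemma~\ref{gain}.

Suppose that $K$ meets $\partial\Om$. Take $K_\ep$ and $c$ from Lemma~\ref{cut}, and put $\delta:=c\ep^2/\mi(\overline\Om)$. The set $(1-\delta)K_\ep+\delta\overline\Om$ has perimeter at most $L$. By Lemma~\ref{gain}, its eigenvalue exceeds $\La(K)$ for small $\ep$, which is impossible. Thus every convex maximizer is contained in $\Om$. If there were two, their midpoint would have perimeter $L$ and a larger eigenvalue, by Theorem~\ref{main}. We call $\K$ the only convex maximizer.

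\emph{Step 2: uniqueness.} Let $K$ be any solution of \eqref{problem}. Its convex hull is $\K$. We have $\partial\K\subseteq K$: otherwise the component of $\Om\setminus K$ containing $\Om\setminus\K$ would exceed it by a set of positive capacity, and would have a smaller eigenvalue. So $\omega:=\K\setminus K$ is open. Suppose that it contains a disk. Then, for small $\ep$, every horizontal line through a smaller concentric disk contains a segment of length $\ep$ lying in $\omega$ within distance $\ep$ of $K$. This gives $\mi(K)>\mi(\K)=L$, a contradiction. Hence $K=\K$. The isometries of $\Om$ are linear and preserve problem \eqref{problem}, so (ii) follows.

\emph{Step 3: $\K$ is not a segment.} Suppose that it is. Push its two sides outward by opposite smooth bumps of height $\ep$, supported away from the endpoints. By Hadamard's formula on each side and Hopf's lemma, the eigenvalue increases by at least $c\ep$. The new obstacle lies in a symmetric rhombus of perimeter $L+O(\ep^2)$. A dilation of ratio $1-O(\ep^2)$ makes this rhombus admissible. The dilation can be realized by a diffeomorphism of $\Om$ at $C^1$ distance $O(\ep^2)$ from the identity, so it changes the eigenvalue by $O(\ep^2)$. This contradicts optimality.

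\emph{Step 4: regularity and the optimality condition.} Here we follow the bootstrap argument of \cite[Section~3]{henzuc}. By Step~3, $\partial\K$ is Lipschitz. Therefore $\nabla u$ has nontangential limits on $\partial\K$, with maximal function in $L^2$ \cite{jerken}, and Hadamard's formula is valid. If $V\in C_c^\infty(\Om;\R^2)$ is odd, the sets $(\mathrm{Id}+tV)(\K)$ are symmetric Lipschitz continua for small $t$. So there is a Lagrange multiplier $\mu$ such that
\[
\int_{\partial\K}|\nabla u|^2\,V\cdot\nu\,d\haus=\mu\int_{\partial\K}\tau\cdot\partial_\tau V\,d\haus .
\]
Taking $V=x$ near $\K$ shows that $\mu>0$. Both sides vanish when $V$ is even, so the identity holds for every $V$. It says that $-\mu\,\partial_\tau\tau=|\nabla u|^2\nu$ in the sense of distributions. Hence $\partial\K$ is $C^1$. Then $|\nabla u|\in L^q(\partial\K)$ for every finite $q$ \cite{fjr}, so $\partial\K$ is $C^{1,\alpha}$. Schauder estimates give $C^\infty$ regularity by iteration. Thus \eqref{optimality} holds, and $\kappa>0$ by Hopf's lemma. This proves (i).

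Conversely, let $K$ be any set as in (iii). Then $|\nabla u|^2\,d\haus=\mu\,d\theta$ on $\partial K$, so
\[
\int_{\partial K}(h_{\K}-h_K)\,|\nabla u|^2\,d\haus=\mu\big(\mi(\K)-\mi(K)\big)=0 .
\]
If $K\ne\K$, Corollary~\ref{first} would give $\La(\K)<\La(K)$. Hence $K=\K$.
\end{proof}

\begin{remark}\label{stable}
When $\Om$ is regular, $\K$ is also strictly stable under nonsymmetric perturbations. Indeed, let $\vp\not\equiv0$ be any smooth function with mean zero, so that the sets with support function $h_{\K}+t\vp$ have perimeter $L$. Then $\la'(0)=0$ by \eqref{optimality}, and $\la''(0)<0$ by Theorem~\ref{local}. For any symmetric convex $\Om$, Theorem~\ref{unique} shows that \eqref{hz} has a unique solution if and only if all its solutions are symmetric. We leave open whether this is always so.
\end{remark}

We end with the minimization problem. Let $\rho(\Om)$ be the inradius of $\Om$.

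\begin{theorem}\label{segment}
If $0<L<4\rho(\Om)$, then problem \eqref{problemmin} has a solution, and every solution is a segment.
\end{theorem}

\begin{proof}
Existence follows from Blaschke's selection theorem and Theorem~\ref{sverak}. Every symmetric convex set of perimeter $L$ lies in the closed disk of radius $L/4$ about the origin, which is contained in $\Om$. Let $K$ be such a set, and suppose that it is not a segment. Its length measure $h_K+h_K''$ is even and is not concentrated on two opposite points. So it is the sum of two nonproportional even positive measures. Each of them is the length measure of a symmetric convex set. After normalization we get $K=(1-t)K_0+tK_1$, where $K_0\ne K_1$ have perimeter $L$. By Theorem~\ref{main}, one of them has a smaller eigenvalue than $K$.
\end{proof}

\end{document}
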